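# When is tail-optimal scheduling possible in a single-server queue?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheduling policy is tail-competitive, or weakly tail-optimal, if no other policy reduces the probability of a large response time by an unbounded factor. Such policies are known for job sizes that satisfy Cramér's condition or have a regularly varying tail. This article determines, for every stable GI/GI/1 queue, whether one exists. If the maximal workload in a busy cycle has a bounded mean excess function, first-come first-served is tail-competitive. If the job size tail is dominatedly varying, preemptive last-come first-served is. In every other case no policy is tail-competitive, even with knowledge of the whole future input. This includes lognormal and heavy-tailed Weibull job sizes. It is also shown that no heavy-tailed job size distribution admits a strongly tail-optimal policy, and the smallest competitive ratio is determined for regularly varying tails.

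**Mathematics Subject Classification (2020):** 60K25, 90B22, 90B36, 26A12

## 1 Introduction

Service guarantees in computer and communication systems usually limit the fraction of jobs whose response time exceeds a deadline. As the deadline varies between applications, one would like a single scheduling policy that keeps this fraction nearly minimal for all large deadlines.

Consider a server of unit speed. Job $i\ge1$ has size $S_i>0$ and arrives at time $A_i$, with $A_1=0$ and $\tau_i:=A_{i+1}-A_i>0$. The sequences $(S_i)$ and $(\tau_i)$ are independent and each is iid, with generic terms $S$ and $\tau$. We assume $ES<E\tau<\infty$, and write $\rho:=ES/E\tau$ and $\bar F(t):=P(S>t)$.

A *policy* is any measurable rule for dividing the capacity among the jobs present, with preemption at no cost. It may idle, randomise, and use the entire input, including the future. If $T_i$ is the response time of job $i$ under the policy $\pi$, let

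$$G_\pi(t):=\limsup_{n\to\infty}\frac1n\sum_{i=1}^nP(T_i>t).\tag{1.1}$$

We call a policy *simple* if it is deterministic and work-conserving, and uses only the arrivals, departures and attained service observed so far in the current busy period. For such a policy, (1.1) is the stationary tail of the response time. Examples are first-come first-served (FCFS) and preemptive last-come first-served (LCFS).

Following Wierman and Zwart (2012), $\pi$ is *tail-competitive* if

$$\limsup_{t\to\infty}\frac{G_\pi(t)}{G_{\pi'}(t)}<\infty\qquad\text{for every policy }\pi'.\tag{1.2}$$

The supremum over $\pi'$ of the left-hand side is the *competitive ratio* $K_\pi$. The policy is *weakly tail-optimal* if $K_\pi<\infty$ and *strongly tail-optimal* if $K_\pi=1$; see Boxma and Zwart (2007) and Yu and Scully (2024).

Two classes of job size distributions have been studied extensively. Under Cramér's condition, FCFS attains the best exponential decay rate (Stolyar and Ramanan 2001) and is tail-competitive (Boxma and Zwart 2007). Its tail constant can be improved (Grosof et al. 2021), and the best constant for Poisson arrivals was found by Yu and Scully (2024). If instead $\bar F$ is regularly varying with index $-\alpha<-1$, then LCFS is tail-competitive (Zwart 2001), and shortest remaining processing time (SRPT) satisfies

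$$G_\pi(t)\sim\bar F((1-\rho)t)\tag{1.3}$$

(Nuyens et al. 2008). Wierman and Zwart (2012) proved that no policy which does not learn the distribution is tail-competitive for both classes.

These classes leave out common models such as the lognormal distribution and the Weibull distribution with shape parameter below one. For these, the tails of particular policies are known; see e.g. Pakes (1975) and Jelenković and Momčilović (2003). To our knowledge, it has not been decided whether any policy satisfies (1.2), even when the distribution is known.

We answer this question without a regularity assumption on $\bar F$. A tail-competitive policy turns out to impose a constraint on the increments of the logarithm of a certain survival function, and only two types of tail satisfy it.

Throughout, we assume $P(S>\tau)>0$; otherwise, no job ever needs to wait.

## 2 Deadlines and the cycle maximum

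Under any work-conserving policy, the workload just after the $i$-th arrival is

$$V_1=S_1,\qquad V_{i+1}=(V_i-\tau_i)_++S_{i+1}.$$

We say that job $i$ ends a *cycle* if $V_i\le\tau_i$. Cycles depend only on the input, and they are iid. Let $N$ be the number of jobs in the first cycle, and put

$$\mu:=EN,\qquad B:=\sum_{i\le N}S_i,\qquad M:=\max_{i\le N}V_i,\qquad \Psi(t):=P(M>t).$$

We also need the random walk $Y_n:=\sum_{i=1}^n(S_{i+1}-\tau_i)$ and its supremum $Z:=\sup_{n\ge0}Y_n$. The drift is negative, so $\mu<\infty$, $Z<\infty$ a.s., and $p_0:=P(Z=0)>0$ (e.g. Asmussen 2003, Chapters VIII and X). Note that $S_1\le M\le B$, and that $\Psi(t)>0$ for all $t$ because $P(S>\tau)>0$.

Let $G_*(t):=\inf_\pi G_\pi(t)$. This is what can be achieved if the deadline $t$ is known in advance.

**Proposition 1.** *For all $t\ge0$,*

$$\Psi(t)/\mu\le G_*(t)\le\Psi(t)/p_0.\tag{2.1}$$

*Proof.* See Subsection 7.1.

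The upper bound is obtained by FCFS with a time-out. It reflects the known relation between cycle maxima and loss probabilities in finite-buffer queues (Bekker and Zwart 2005).

The next result shows that different deadlines are in conflict. A large workload can only be cleared quickly by delaying many of the jobs that arrive just after it has formed.

**Proposition 2.** *There are constants $c_0,d_0>0$ such that for every policy $\pi$, all $d\ge d_0$ and all $s\ge c_0d$,*

$$G_\pi(s+d)+\frac1d\,G_\pi(s-c_0d)\ge\frac{\Psi(s)}{2\mu}.\tag{2.2}$$

*Proof.* See Subsection 7.1.

Wierman and Zwart (2012) used the competition between one large job and later arrivals, on a time scale proportional to the size of that job. In (2.2) the workload may have formed in any way, and $d$ may be much smaller than $s$. Both features are needed below.

## 3 Existence of a tail-competitive policy

A positive nonincreasing function $\psi$ is *dominatedly varying* if

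$$\liminf_{t\to\infty}\psi(2t)/\psi(t)>0.$$

The factor 2 can be replaced by any factor greater than one, and such a function is eventually bounded below by a power of $t$ (Bingham et al. 1987, Chapter 2).

A nonnegative random variable $X$ has *bounded mean excess* if $E[X-t\mid X>t]$ is bounded over all $t\ge0$ with $P(X>t)>0$. This implies that $X$ has a finite exponential moment. For the cycle maximum, the condition reads

$$\sup_{t\ge0}\frac1{\Psi(t)}\int_t^\infty\Psi(x)\,dx<\infty.\tag{3.1}$$

**Theorem 1.**

*(a) If (3.1) holds, then $\sup_{t\ge0}G_{\rm FCFS}(t)/G_*(t)<\infty$.*

*(b) If $\bar F$ is dominatedly varying, then $\sup_{t\ge0}G_{\rm LCFS}(t)/G_*(t)<\infty$.*

*(c) If neither condition holds, there are two simple policies $\pi^+$ and $\pi^-$ such that every policy $\pi$ satisfies*

$$\limsup_{t\to\infty}\frac{G_\pi(t)}{\min\{G_{\pi^+}(t),G_{\pi^-}(t)\}}=\infty.$$

*Proof.* See Subsection 7.2.

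Parts (a) and (b) extend the known positive results. The main assertion is (c), which shows that there are no further cases.

We call $S$ *heavy-tailed* if $Ee^{\gamma S}=\infty$ for all $\gamma>0$. Since $M\ge S_1$, this excludes (3.1), and Theorem 1 gives the following.

**Corollary 1.** *A tail-competitive policy exists if and only if FCFS or LCFS is weakly tail-optimal. If $S$ is heavy-tailed, a tail-competitive policy exists if and only if $\bar F$ is dominatedly varying.*

For heavy tails, the answer therefore depends on neither the load nor the interarrival distribution.

**Remark 1.** The policies constructed in Theorem 1 are simple, whereas the lower bounds hold for all policies. Corollary 1 is therefore unchanged if $\pi$ and $\pi'$ in (1.2) are restricted to any class containing the simple policies. In particular, it does not matter whether job sizes are known.

## 4 The competitive ratio for heavy tails

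For heavy tails, (1.3) is the usual benchmark for optimality; see e.g. Scully et al. (2020). The next result specifies in what sense it is optimal.

**Theorem 2.** *Let $S$ be heavy-tailed.*

*(a) Every policy $\pi$ satisfies*

$$K_\pi\ \ge\ \sup_{1-\rho<\theta<1}\ \limsup_{t\to\infty}\frac{\bar F(\theta t)}{\bar F(t)}\ \ge\ \frac1{1-\rho}.\tag{4.1}$$

*In particular, no policy is strongly tail-optimal.*

*(b) Let $\bar F$ be regularly varying with index $-\alpha$. Then $K_\pi\ge(1-\rho)^{-\alpha}$ for every $\pi$, with equality if $\pi$ satisfies (1.3). Moreover, every tail-competitive policy satisfies*

$$\liminf_{t\to\infty}\frac{G_\pi(t)}{\bar F((1-\rho)t)}\ge1.\tag{4.2}$$

*Proof.* See Subsection 7.3.

For $\alpha>1$, the smallest competitive ratio is thus $(1-\rho)^{-\alpha}$, and SRPT attains it. By (4.2), a policy that improves on SRPT by a fixed factor at arbitrarily large deadlines must be worse by an unbounded factor at others.

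## 5 Examples

Suppose that $S$ is heavy-tailed and $\log\bar F(t)/\log t\to-\infty$. Then $\bar F$ is not dominatedly varying, so no policy is tail-competitive. This covers the lognormal distribution, the tails $\exp(-t^\beta)$ with $0<\beta<1$, and the tails $\exp(-(\log t)^\beta)$ with $\beta>1$.

For power-like tails, the logarithmic asymptotics do not decide the matter. If $P(S=2^j)$ is proportional to $4^{-j}$, $j\ge1$, then LCFS is weakly tail-optimal. If instead $\bar F(t)=x_j^{-2}$ on $[x_{j-1},x_j)$ for all large $j$, with $x_j=2^{j^2}$, then no policy is. In both cases, $\log\bar F(t)\sim-2\log t$.

Turning to light tails, suppose that $S-\tau$ is non-lattice, and that $Ee^{\gamma(S-\tau)}=1$ and $E[Se^{\gamma S}]<\infty$ for some $\gamma>0$. Then $e^{\gamma t}\Psi(t)$ has a finite positive limit (Iglehart 1972), so (3.1) holds. Cramér's condition is not necessary, but a light tail alone is not sufficient:

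**Proposition 3.** *(a) If $S$ has bounded mean excess, then (3.1) holds.*

*(b) There is a stable M/G/1 queue with $Ee^S<\infty$ in which no policy is tail-competitive.*

*Proof.* See Subsection 7.4.

## 6 Discussion

By Theorem 1, (1.2) is attainable exactly when one policy can be within a constant factor of the optimum $G_*(t)$ for all $t$. For lognormal and heavy-tailed Weibull job sizes, a policy must therefore be chosen with a range of deadlines in mind. Knowledge of the distribution, of the job sizes or of future arrivals does not remove this need.

The competitors in Theorems 1(c) and 2(a) are designed for a sparse sequence of deadlines. This is allowed in (1.2), and it is what links (1.2) to $G_*$. The theorems do not exclude optimality in a weaker sense, for example of $\log G_\pi$, or among policies whose tails have a prescribed form.

We have not determined how fast the unavoidable loss in Theorem 1(c) grows. Theorem 2 makes no assertion about light tails.

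## 7 Proofs and lemmas

We write $\Psi_b$ for the function $\Psi$ of the queue with job sizes $S_i\wedge b$. Clearly $\Psi_b\le\Psi_\infty=\Psi$.

For a simple policy, the renewal reward theorem gives

$$G_\pi(t)=\mu^{-1}E\,\#\{i\le N:T_i>t\}.\tag{7.1}$$

The event $\{i\le N\}$ depends only on $(S_j,\tau_j)_{j<i}$, so

$$E\,\#\{i\le N:S_i>b\}=\mu\bar F(b).\tag{7.2}$$

### 7.1 Proofs of Propositions 1 and 2

The upper bound in (2.1) follows from Lemma 1 in Subsection 7.5, with $u_1=0$, $t_1=t$, $b_1=\infty$ and $u_2\to\infty$.

For the lower bounds, fix $s$. Let $D_i$ be the event that $i$ is the first job in its cycle with $V_i>s$. By the renewal reward theorem,

$$\frac1n\sum_{i\le n}P(D_i)\to\Psi(s)/\mu.\tag{7.3}$$

On $D_i$, let $j\le i$ be the first job of the cycle, and call $j,\dots,i$ the *old* jobs. Their total size is $V_i+A_i-A_j$, and none of them can be served before $A_j$. Under any policy, they therefore need more than $s$ units of service after time $A_i$. In particular, one of them has a response time exceeding $s$. Each cycle contains at most one $i$ for which $D_i$ occurs, so (7.3) gives $G_\pi(s)\ge\Psi(s)/\mu$. This proves Proposition 1.

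For Proposition 2, choose $\eta>0$ with $p:=P(S>\eta)>0$, and put

$$m:=\lceil2(1+1/\eta)d/p\rceil.$$

Choose $c_0$ such that $2mE\tau\le c_0d$ for all $d\ge1$. Let $H_i$ be the event that $A_{i+m}-A_i<c_0d$ and that at least $pm/2$ of the jobs $i+1,\dots,i+m$ have size greater than $\eta$. It is independent of $D_i$. By the law of large numbers, there is a $d_0\ge1$ such that $P(H_i)\ge1/2$ for $d\ge d_0$.

Let $s\ge c_0d$. On $D_i\cap H_i$, the jobs $i+1,\dots,i+m$ arrive before $A_i+s$, so they belong to the same cycle as $i$.

Suppose that no old job has a response time exceeding $s+d$. Then all old jobs have left by $A_i+s+d$, and the other jobs receive less than $d$ units of service during $[A_i,A_i+s+d]$. Among the jobs $i+1,\dots,i+m$ of size greater than $\eta$, fewer than $d/\eta$ are completed in this interval. At least $pm/2-d/\eta\ge d$ of them are not, and each of these has a response time exceeding $s-c_0d$.

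Summing over cycles,

$$\sum_{i\le n}1_{D_i\cap H_i}\le\#\{j\le n:T_j>s+d\}+\frac1d\,\#\{j\le n+m:T_j>s-c_0d\}.$$

Taking expectations, dividing by $n$ and using (7.3) gives (2.2). ∎

### 7.2 Proof of Theorem 1

(a) Under FCFS, $T_i=V_i$. The walk $(Y_n)$ has nonzero drift and is therefore transient, so

$$U:=\sum_{n\ge0}P(|Y_n|\le1)<\infty.$$

Apply the strong Markov property at the first $i\le N$ with $V_i\in(x,x+1]$. It shows that the expected number of such $i$ is at most $U\Psi(x)$. Summing over $x=t,t+1,\dots$ and using (7.1),

$$\mu G_{\rm FCFS}(t)\le U\Big(\Psi(t)+\int_t^\infty\Psi(x)\,dx\Big).$$

Now (a) follows from (3.1) and (2.1).

(b) Under LCFS, the response time of a job is the length of the busy period that it would start in an empty system. Hence $G_{\rm LCFS}(t)=P(B>t)$. By Lemma 3(c), this is at most a constant multiple of $\bar F(t)\le\Psi(t)$. Apply (2.1).

(c) By Lemma 3(b), $\Psi$ is not dominatedly varying, and by assumption it violates (3.1). Fix an integer $c\ge2c_0+1$. By Lemma 2, inequality (7.8) fails for $\psi=\Psi$, whatever the choice of $\kappa$ and $d_1$. So there are $d_k\to\infty$ and $s_k\ge cd_k$ with

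$$\Psi(s_k+d_k)+\frac1{d_k}\Psi(s_k-cd_k)=o(\Psi(s_k)).\tag{7.4}$$

Put

$$t_k^+:=s_k+2d_k,\qquad t_k^-:=s_k-2c_0d_k.$$

Both are at least $d_k$. Since $EN<\infty$, we have $E[N;B>u]\to0$ as $u\to\infty$. Passing to a subsequence, we may thus assume that $(d_k)$ is increasing and that

$$E[N;B>d_{k+1}]\le\Psi(t_k^+)\qquad\text{for all }k.$$

Let $\pi^\pm$ be the policy of Lemma 1 with $u_k=d_k$, $t_k=t_k^\pm$ and $b_k=\infty$. Then

$$G_{\pi^\pm}(t_k^\pm)\le(1+1/p_0)\,\Psi(t_k^\pm-d_k).$$

As $t_k^+-d_k=s_k+d_k$ and $t_k^--d_k\ge s_k-cd_k$, (7.4) gives

$$G_{\pi^+}(t_k^+)+\frac1{2d_k}G_{\pi^-}(t_k^-)=o(\Psi(s_k)).$$

On the other hand, Proposition 2 with $d=2d_k$ shows that for large $k$, every policy $\pi$ satisfies

$$G_\pi(t_k^+)+\frac1{2d_k}G_\pi(t_k^-)\ge\frac{\Psi(s_k)}{2\mu}.$$

Therefore,

$$\max\left\{\frac{G_\pi(t_k^+)}{G_{\pi^+}(t_k^+)},\ \frac{G_\pi(t_k^-)}{G_{\pi^-}(t_k^-)}\right\}\to\infty.$$

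Since $t_k^\pm\to\infty$, this proves (c). ∎

### 7.3 Proof of Theorem 2

If $\bar F$ is not dominatedly varying, then $K_\pi=\infty$ by Corollary 1, and the first inequality in (4.1) holds. Assume therefore that it is, and fix $\varepsilon\in(0,\rho)$. We first show that

$$K_\pi\ge\limsup_{t\to\infty}\frac{G_\pi(t)}{\bar F((1-\varepsilon)t)}.\tag{7.5}$$

Take $t_k\uparrow\infty$ along which the upper limit is attained. Put $u_k:=\varepsilon t_k/4$ and $b_k:=(1-\varepsilon)t_k$. After passing to a subsequence, we may assume that $E[N;B>u_{k+1}]=o(\bar F(t_k))$. By Lemma 3(a) and (c), together with $M\le B$,

$$\Psi_{b_k}(t_k-u_k)\le\Psi(\varepsilon t_k/4)\,P(Z>\varepsilon t_k/2)=o(\bar F(t_k)).$$

The policy $\pi'$ of Lemma 1 thus satisfies $G_{\pi'}(t_k)\le(1+o(1))\bar F(b_k)$, which proves (7.5).

If the right-hand side of (7.5) is infinite, there is nothing more to prove. Otherwise $G_\pi=O(\bar F)$, and dominated variation gives $G_\pi(\varepsilon t/8)/t=o(\bar F(t))$. By Lemma 4,

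$$G_\pi(t)\ge(1-o(1))\,\bar F((1-\rho+\varepsilon)t).\tag{7.6}$$

Given $\theta\in(1-\rho,1)$, choose $\varepsilon\in(0,\rho)$ with $(1-\rho+\varepsilon)/(1-\varepsilon)=\theta$. Then (7.5) and (7.6) give the first inequality in (4.1).

For the second inequality, suppose that $\limsup\bar F(\theta t)/\bar F(t)<1/\theta$ for some $\theta\in(0,1)$. Then $t\bar F(t)\ge\theta t\bar F(\theta t)>0$ for all large $t$. So $t\bar F(t)$ does not tend to zero, contradicting $ES<\infty$. Letting $\theta\downarrow1-\rho$ completes the proof of (a).

Under regular variation, the middle term in (4.1) equals $(1-\rho)^{-\alpha}$. Every policy $\pi'$ has $G_{\pi'}\ge\bar F$, so (1.3) implies $K_\pi\le(1-\rho)^{-\alpha}$.

Finally, a tail-competitive policy satisfies $G_\pi=O(G_{\rm LCFS})=O(\bar F)$. Hence (7.6) holds for every $\varepsilon\in(0,\rho)$, and (4.2) follows by letting $\varepsilon\downarrow0$. ∎

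### 7.4 Proof of Proposition 3

(a) Let $C$ bound the mean excess of $S$. Then $ES^2<\infty$, so $EZ<\infty$ (Asmussen 2003, Chapter X).

On $\{M>t\}$, let $\nu$ be the first index with $V_\nu>t$. Condition on $\nu$ and on the workload $w\le t$ found by job $\nu$. Then $V_\nu-t$ is distributed as the excess of $S$ over $t-w$, so it has mean at most $C$. Furthermore, $M-V_\nu$ is bounded by an independent copy of $Z$. Hence $E[M-t\mid M>t]\le C+EZ$.

(b) Let $\tau$ be exponential with mean 4. For a sequence $1=x_0<x_1<\cdots$ to be chosen, let

$$P(S=x_j)=w_j:=4^{-j}e^{-x_j},\qquad j\ge1,$$

and put the remaining mass at 1. Then $Ee^S\le e+1/3$. In particular, the queue is stable and $\bar F$ is not dominatedly varying.

Let $S'$ be obtained from $S$ by replacing all values greater than $x_{j-1}$ by 1. Its law depends only on $x_1,\dots,x_{j-1}$. It is bounded, and $Ee^{S'-\tau}\le(e+1/3)/5<1$. So there is a $\gamma_j>1$ with $Ee^{\gamma_j(S'-\tau)}\le1$. By the maximal inequality for nonnegative supermartingales, the corresponding cycle maximum $M'$ satisfies

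$$P(M'>t)\le Ee^{\gamma_jS'}\,e^{-\gamma_jt}.$$

As $\gamma_j>1$, we can choose $x_j>x_{j-1}+j$ so large that $P(M'>x_j-j)\le w_j$. With the sequence defined inductively in this way, (7.2) gives

$$\Psi(x_j-j)\le\mu P(S\ge x_j)+w_j\le(2\mu+1)w_j.$$

But $\Psi(t)\ge w_j$ for $t<x_j$. The mean excess of $M$ over $x_j-j$ is therefore at least $j/(2\mu+1)$. Thus (3.1) fails, and Theorem 1(c) applies. ∎

### 7.5 Lemmas

**Lemma 1.** *Let $0\le u_1<u_2<\cdots$ tend to infinity, and let $t_k\ge u_k$ and $b_k\in(0,\infty]$. There is a simple policy $\pi$ such that for every $k$,*

$$G_\pi(t_k)\le\bar F(b_k)+\frac{\Psi_{b_k}(t_k-u_k)}{p_0}+E[N;B>u_{k+1}].\tag{7.7}$$

*Proof.* Measure time from the start of the current busy period, and use FCFS before $u_1$. During $[u_k,u_{k+1})$, call a job *eligible* if it has been present for less than $t_k$ and has received less than $b_k$ units of service. Serve the oldest eligible job, or the oldest job if none is eligible. This policy is simple.

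Fix $k$, write $u,t,b$ for $u_k,t_k,b_k$, and put $x:=t-u$. Define

$$V_1':=S_1\wedge b,\qquad V_{i+1}':=\big((V_i'\wedge x)-\tau_i\big)_++(S_{i+1}\wedge b).$$

We claim that on $\{B\le u_{k+1}\}$, every job $i\le N$ with $S_i\le b$ and $V_i'\le x$ has $T_i\le t$.

To see this, let $f_0:=u$. Let $f_i$ be the first time from $u\vee A_i$ onwards at which none of the jobs $1,\dots,i$ is both present and eligible. From time $g_i:=f_{i-1}\vee A_i$, job $i$ is served as long as it is present and eligible. Hence

$$f_i\le\min\{g_i+(S_i\wedge b),\ A_i+t\}.$$

Starting from $g_1=u$, induction gives

$$g_i+(S_i\wedge b)\le A_i+u+V_i',\qquad f_i\le A_i+u+(V_i'\wedge x).$$

If $S_i\le b$ and $V_i'\le x$, then $g_i+S_i\le A_i+t$. So job $i$ remains eligible until it is completed, and $T_i\le t$. This proves the claim.

It remains to count the *overflows*, that is, the indices $i$ with $V_i'>x$. Divide the indices into *runs*, a run ending at $i$ if $V_i'\wedge x\le\tau_i$. Until its first overflow, a run coincides with a cycle of the queue with sizes $S_i\wedge b$. It therefore contains an overflow with probability $\Psi_b(x)$.

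After an overflow, the recursion restarts from $x$. Another overflow in the same run requires the subsequent random walk to become positive, which has conditional probability at most $P(Z>0)=1-p_0$. The expected number of overflows in a run is thus at most $\Psi_b(x)/p_0$.

The event that $j\le N$ and a run starts at $j$ depends only on $(S_l,\tau_l)_{l<j}$, so it is independent of that run. Summing over $j$,

$$E\,\#\{i\le N:V_i'>x\}\le\mu\Psi_b(x)/p_0.$$

On $\{B>u_{k+1}\}$, bound the number of jobs with $T_i>t$ by $N$. Then (7.7) follows from the claim, (7.1), (7.2) and $\mu\ge1$. ∎

**Lemma 2.** *Let $\psi:[0,\infty)\to(0,1]$ be nonincreasing, and let $c\in\mathbb N$. Suppose that for some $\kappa\in(0,1]$ and $d_1>0$,*

$$\psi(s+d)+\frac1d\,\psi(s-cd)\ge\kappa\psi(s)\qquad\text{for all }d\ge d_1,\ s\ge cd.\tag{7.8}$$

*Then $\psi$ is dominatedly varying, or $\sup_{t\ge0}\psi(t)^{-1}\int_t^\infty\psi(x)\,dx<\infty$.*

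*Proof.* Put $\ell:=-\log\psi$ and $a:=\log(2/\kappa)$. Call an interval *steep* if $\ell$ increases by at least $a$ between its endpoints. Choose $d_2\ge d_1$ with $\log(\kappa d_2/2)\ge2ca$.

Let $[s,s+d]$ be steep, with $d\ge d_2$ and $s\ge cd$. By (7.8), $\psi(s-cd)\ge(\kappa d/2)\psi(s)$, so

$$\ell(s)-\ell(s-cd)\ge2ca.$$

Dividing $[s-cd,s]$ into $2c$ or $c$ equal parts, we find that

(i) $[s-cd,s]$ contains a steep interval of length $d/2$;

(ii) $[s-cd,s]$ contains a steep interval of length $d$.

Suppose that $\psi$ is not dominatedly varying. Then there are arbitrarily large $s$ for which $[s,s+d]$ is steep with $d=s/(4c)$. Apply (i) repeatedly, until the length falls below $D:=2d_2$. In total, the left endpoint moves by at most

$$cd\,(1+\tfrac12+\tfrac14+\cdots)=s/2.$$

It stays above $cd$, so each application is permitted. Extending the last interval to the right, we obtain steep intervals of length exactly $D$ with arbitrarily large left endpoints.

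Starting from any of these, apply (ii) repeatedly. The left endpoint decreases in steps of size between $D$ and $cD$, until it falls below $cD$. Consequently, for every $t\ge0$, some steep interval of length $D$ has its left endpoint in $[t,t+cD]$. Therefore

$$\psi(t+(c+1)D)\le\psi(t)/2\qquad\text{for all }t\ge0,$$

and $\int_t^\infty\psi(x)\,dx\le2(c+1)D\,\psi(t)$. ∎

**Lemma 3.** *(a) For all $x,z\ge0$ and $b\in(0,\infty)$, $\ \Psi_b(x+b+z)\le\Psi(x)P(Z>z)$.*

*(b) If $\Psi$ is dominatedly varying, then so is $\bar F$.*

*(c) If $\bar F$ is dominatedly varying, then $\sup_{t\ge0}P(B>t)/\bar F(t)<\infty$.*

*Proof.* (a) When the workload of the truncated queue first exceeds $x$, it is at most $x+b$. To exceed $x+b+z$ in the same cycle, it must then rise by more than $z$. Apply the strong Markov property and $\Psi_b\le\Psi$.

(b) By (7.2) and (a),

$$\Psi(3t)\le\mu\bar F(t)+\Psi_t(3t)\le\mu\bar F(t)+\Psi(t)P(Z>t).$$

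As $\Psi(3t)/\Psi(t)$ is bounded away from zero and $P(Z>t)\to0$, it follows that $\Psi=O(\bar F)$. Also $\bar F\le\Psi$, so $\bar F$ is dominatedly varying.

(c) Let $\nu$ be the first index with $S_1+\dots+S_\nu>t$, so that $\{B>t\}=\{\nu\le N\}$. If $\nu\le N$ and $S_\nu\le t$, then

$$V_\nu\le S_1+\dots+S_\nu\le2t.$$

Put $n:=\lceil3t/(E\tau-ES)\rceil$. By the law of large numbers, there is a constant $\beta>2$ such that the inequalities

$$\sum_{i=1}^n(S_{\nu+i}-\tau_{\nu+i-1})\le-2t,\qquad\sum_{i=1}^nS_{\nu+i}\le(\beta-2)t$$

hold with probability $1-\delta(t)$, where $\delta(t)\to0$. This event is independent of $\{\nu\le N,\ S_\nu\le t\}$. When both occur, $N<\nu+n$ and $B\le\beta t$. With (7.2), we obtain

$$P(B>\beta t)\le\mu\bar F(t)+\delta(t)P(B>t).$$

Let $g(t):=P(B>t)/\bar F(t)$ and $C:=\sup_t\bar F(t)/\bar F(\beta t)<\infty$. Then $g(\beta t)\le C\mu+g(t)/2$ for all large $t$. Since $g$ is bounded on compact intervals, it is bounded. ∎

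**Lemma 4.** *For every $\varepsilon\in(0,\rho)$ there is a constant $C$ such that for every policy $\pi$, as $t\to\infty$,*

$$G_\pi(t)+\frac Ct\,G_\pi(\varepsilon t/8)\ge(1-o(1))\,\bar F((1-\rho+\varepsilon)t).$$

*Proof.* Choose $h$ with $E(S\wedge h)\ge(\rho-\varepsilon/4)E\tau$, and put $m:=\lfloor(1-\varepsilon/4)t/E\tau\rfloor$. Let $H_i$ be the event

$$A_{i+m}-A_i\le(1-\varepsilon/8)t,\qquad\sum_{j=i+1}^{i+m}(S_j\wedge h)\ge(\rho-3\varepsilon/4)t.$$

It is independent of $S_i$, and its probability tends to one by the law of large numbers.

Suppose that $H_i$ occurs, $S_i>(1-\rho+\varepsilon)t$ and $T_i\le t$. The other jobs then receive less than $(\rho-\varepsilon)t$ units of service during $[A_i,A_i+t]$. So at least $\varepsilon t/(4h)$ of the jobs $i+1,\dots,i+m$ are unfinished at time $A_i+t$. Each of them has a response time exceeding $\varepsilon t/8$. Say that $i$ *charges* these jobs.

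Any job that charges $j$ receives more than $(1-\rho)t$ units of service within $[A_j-t,A_j+t]$. Thus $j$ is charged at most $2/(1-\rho)$ times. With $C:=8h/((1-\rho)\varepsilon)$, it follows that

$$\sum_{i\le n}1_{H_i}1_{\{S_i>(1-\rho+\varepsilon)t\}}\le\#\{i\le n:T_i>t\}+\frac Ct\,\#\{j\le n+m:T_j>\varepsilon t/8\}.$$

Take expectations, divide by $n$ and let $n\to\infty$. ∎
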